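\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\hG}{\widehat{G}}
\newcommand{\link}{\mathrm{link}}
\newcommand{\st}{\mathrm{star}}
\newcommand{\cl}[1]{\overline{#1}}

\begin{document}

\title[Conjugacy separability of right angled Artin groups]{A short proof of hereditary conjugacy separability of right angled Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Minasyan's theorem that every subgroup of finite index in a right angled Artin group is conjugacy separable. It consists of an explicit action on a finite set and an induction using the canonical retractions. No normal forms, splittings or earlier results on conjugacy separability are needed. The same argument yields Toinet's analogue for quotients of prime power order.
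\end{abstract}

\keywords{Hereditary conjugacy separability, right angled Artin groups, profinite completion.}
\subjclass[2020]{20F36, 20E26, 20E18}
\maketitle

\section{Introduction}

The \emph{profinite topology} on a group $G$ is the coarsest topology making all homomorphisms from $G$ to finite discrete groups continuous. Sets that are closed in it are called \emph{separable}. The group is \emph{residually finite} if $\{1\}$ is separable, and \emph{conjugacy separable} if all of its conjugacy classes are. Thus conjugacy separability means that two elements which become conjugate in each finite quotient of $G$ are already conjugate in $G$.

Classical examples are virtually free groups (J.~Dyer \cite{Dyer}) and virtually polycyclic groups (V.~Remeslennikov \cite{Rem}, E.~Formanek \cite{Form}). S.~Chagas and P.~Zalesskii \cite{CZ} showed that the property can be lost on passing to a subgroup of finite index. One calls $G$ \emph{hereditarily conjugacy separable} when all of its finite index subgroups, including $G$ itself, have the property.

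A finite simplicial graph $\Gamma$ with vertex set $V$ determines the \emph{right angled Artin group}
\begin{equation}\label{eq:pres}
G=\langle\, V \mid uv=vu \text{ for all adjacent } u,v\in V \,\rangle .
\end{equation}
For $S\subseteq V$ we write $G_S$ for the \emph{special subgroup} $\langle S\rangle\le G$. Our aim is to give a simple proof of the following result of A.~Minasyan \cite[Thm.~1.1]{Min}.

\begin{thm}\label{thm:main}
If $G$ is a right angled Artin group, then every finite index subgroup of $G$ is conjugacy separable.
\end{thm}

The original proof splits $G$ as an HNN-extension, analyses conjugacy and centralizers in such extensions, and approximates $G$ by virtually free groups, to which Dyer's theorem applies. Separability of conjugacy classes and a condition on centralizers are established by a simultaneous induction, which also has to control double cosets and intersections of conjugates of special subgroups. The later proofs known to us follow the same scheme: E.~Toinet \cite{Toinet} adapted it to quotients of prime power order, and M.~Ferov \cite{Ferov} to graph products. Centralizers in profinite completions of right angled Artin groups were studied, by means of profinite trees, by M.~Casals-Ruiz, M.~Pintonello and P.~Zalesskii \cite{CPZ}.

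We work directly with a conjugating element in the profinite completion $\hG$ of $G$. Throughout the paper a bar denotes closure in $\hG$, and $C_H(g)$ is the centralizer of $g$ in a subgroup $H$. Theorem \ref{thm:main} will follow in a few lines from the case $B=V$ of the next statement.

\begin{thm}\label{thm:conj}
Let $G$ be given by \eqref{eq:pres}, and let $B\subseteq V$ and $g\in G$. If $z\in\cl{G_B}$ satisfies $z^{-1}gz\in G$, then $z\in \cl{C_{G_B}(g)}\,G_B$.
\end{thm}

The idea is as follows. Choose a set of hyperplanes in a finite cover of the Salvetti complex of $G$. Reading the label of a loop, while erasing the letters dual to the chosen hyperplanes, defines a homomorphism to $G$. If two non-trivial loops cross no common hyperplane, we can erase all of the first and none of the second, so the loops are not conjugate in the profinite completion of the fundamental group of the cover. This forces a conjugator into a product of closed subgroups involving the link of a vertex. A retraction then replaces $B$ by its intersection with that link, and we conclude by induction. The geometry is only motivation: the proof itself is written in terms of permutations.

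Several ingredients have precedents. The use of canonical retractions, and of conjugation by special subgroups as the setting for an induction, comes from \cite{Min}. The role of profinite centralizers was recognized in \cite{CZ}. Erasing letters is a rudimentary form of the canonical retraction of F.~Haglund and D.~Wise \cite{HW} and of S.~Shepherd's imitator homomorphisms \cite{Shep}, which also keep one subgroup while killing another. For free groups it amounts to the familiar method of distinguishing conjugacy classes by their lifts to finite covers. The simplification comes from Proposition \ref{prop:key} and from the choice of the element to which it is applied in Section \ref{sec:proof}.

Section \ref{sec:conseq} states two by-products, which are proved in Section \ref{sec:appl}. The whole proof of Theorems \ref{thm:main} and \ref{thm:conj} is contained in Sections \ref{sec:raag}--\ref{sec:proof}, and it assumes only the basic properties of profinite completions.

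\section{Consequences of the proof}\label{sec:conseq}

Theorem \ref{thm:conj} contains both of the statements that are proved by simultaneous induction in \cite[Sec.~8]{Min}. We give the second in the profinite form discussed in the appendix of that paper.

\begin{cor}\label{cor:rel}
Let $G$ be given by \eqref{eq:pres}, and let $B\subseteq V$ and $g\in G$. Then the set $\{x^{-1}gx \mid x\in G_B\}$ is separable in $G$, and $C_{\cl{G_B}}(g)=\cl{C_{G_B}(g)}$.
\end{cor}

Our construction does not leave the class of finite $\ell$-groups, for a prime $\ell$. So it also recovers the main theorem of \cite{Toinet}.

\begin{cor}\label{cor:l}
Let $\ell$ be a prime and let $H$ be a subnormal subgroup of $\ell$-power index in a right angled Artin group. Any two non-conjugate elements of $H$ have non-conjugate images in some finite $\ell$-group quotient of $H$.
\end{cor}

\section{Basic properties of right angled Artin groups}\label{sec:raag}

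From now on $G$ is the group \eqref{eq:pres}, and all actions are on the right. For $v\in V$ let $\link(v)$ be the set of vertices adjacent to $v$, so that $v\notin\link(v)$, and let $\st(v):=\link(v)\cup\{v\}$.

The first lemma is well known (see E.~Green \cite{Green}). We prove it for completeness, using an action in the style of the asynchronous cellular automata of \cite{CMZ}.

\begin{lemma}\label{lem:rf}
The group $G$ is residually finite.
\end{lemma}

\begin{proof}
Let $g\ne1$, and let $x_1\cdots x_n$ be a shortest word over $V^{\pm1}$ representing $g$. Let $M:=(\Z/(n+1)\Z)^V$, with standard basis $(e_v)_{v\in V}$. Set $c_0:=0$ and $c_i:=c_{i-1}+e_v$, where $x_i=v^{\pm1}$. Call two elements of $M$ \emph{$v$-equivalent} if their coordinates outside $\st(v)$ agree.

Suppose that $i<j$, that $x_i,x_j\in\{v,v^{-1}\}$, and that $c_i$ is $v$-equivalent to $c_j$. Since the modulus exceeds $n$, all letters between $x_i$ and $x_j$ belong to $\st(v)^{\pm1}$. Hence $x_i=x_j$, for otherwise these two letters could be cancelled. We may therefore define $\varepsilon_v\colon M\to\{-1,0,1\}$ by putting $\varepsilon_v(c):=\varepsilon$ if $c$ is $v$-equivalent to some $c_i$ with $x_i=v^{\varepsilon}$, and $\varepsilon_v(c):=0$ if there is no such $i$.

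Let $v$ act on $M$ by $c\mapsto c+\varepsilon_v(c)e_v$. The function $\varepsilon_v$ does not depend on the coordinates in $\st(v)$. So this map is a permutation, with inverse $c\mapsto c-\varepsilon_v(c)e_v$, and adjacent vertices give commuting permutations. Thus $G$ acts on the finite set $M$. A letter $x_i=v^\varepsilon$ sends $c_{i-1}$ to $c_{i-1}+\varepsilon^2e_v=c_i$, so $g$ sends $0$ to $c_n\neq0$.
\end{proof}

We can now regard $G$ as a dense subgroup of the compact Hausdorff group $\hG$. We shall use the following standard facts (see \cite[Ch.~2, 3]{RZ}). The open normal subgroups form a base of neighbourhoods of $1$ in $\hG$. Every homomorphism from $G$ to a finite or profinite group extends continuously to $\hG$; in particular, so does every action on a finite set. If $H\le G$ has finite index, then $\cl H$ is open and $\cl H\cap G=H$.

For $S\subseteq V$, the \emph{canonical retraction} $\rho_S\colon G\to G_S$ fixes the generators in $S$ and sends the other generators to $1$. It is well defined because this assignment respects the relations in \eqref{eq:pres}. We use the same symbol for its continuous extension to $\hG$. By continuity,
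\begin{equation}\label{eq:rho}
\rho_S \text{ is the identity on } \cl{G_S},\quad\text{and}\quad
\rho_S\bigl(\cl{G_T}\bigr)\subseteq\cl{G_{S\cap T}}\ \text{ for all } T\subseteq V.
\end{equation}

\section{Erasing letters}\label{sec:erase}

\begin{lemma}\label{lem:action}
Let $G$ act on a set $X$, and let $\psi\colon G\to Q$ be a homomorphism. For each $v\in V$, let $E_v\subseteq X$ be a subset invariant under $G_{\link(v)}$. Then there is an action of $G$ on $X\times Q$ in which each $v\in V$ acts by
\[
(x,r)v=\bigl(xv,\;r f_v(x)\bigr),\qquad\text{where}\quad
f_v(x):=\begin{cases}1&\text{if } x\in E_v,\\ \psi(v)&\text{if } x\notin E_v.\end{cases}
\]
\end{lemma}

\begin{proof}
The formula defines a permutation of $X\times Q$. If $u$ and $v$ are adjacent, then $f_v(xu)=f_v(x)$ and $f_u(xv)=f_u(x)$ by the invariance of $E_v$ and $E_u$. Hence applying $u$ and then $v$ sends $(x,r)$ to $(xuv,\,rf_u(x)f_v(x))$, while the opposite order gives $(xvu,\,rf_v(x)f_u(x))$. These points coincide, because $uv=vu$, $f_u(x)\in\langle\psi(u)\rangle$ and $f_v(x)\in\langle\psi(v)\rangle$.
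\end{proof}

\begin{rem}\label{rem:read}
Apply a word to $(x,r)$, one letter at a time. The first coordinate runs through the points $xp$, where $p$ is a prefix of the word (the empty word and the whole word count as prefixes). Fix $v\in V$. If all of these points lie in $E_v$, then the letters $v^{\pm1}$ leave the second coordinate unchanged. If none of them lies in $E_v$, then each letter $v^{\pm1}$ multiplies it on the right by $\psi(v)^{\pm1}$.
\end{rem}

\begin{prop}\label{prop:key}
Let $L\subseteq V$, and let $a\in G\setminus\{1\}$ satisfy $\rho_L(a)=1$. If $z\in\hG$ and $z^{-1}az\in G$, then
\[
z\in\cl{\langle a\rangle}\;p\;\cl{G_{\link(v)}}\;q^{-1}
\quad\text{for some } v\in V\setminus L \text{ and } p,q\in G.
\]
\end{prop}

\begin{proof}
Set $b:=z^{-1}az\in G\setminus\{1\}$. Fix words representing $a$ and $b$, and let $P\subseteq G$ be the finite set of elements represented by their prefixes. The set
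\[
Y:=\bigcup_{v\in V\setminus L}\cl{\langle a\rangle}\;P\;\cl{G_{\link(v)}}\;P^{-1}
\]
is compact, hence closed in $\hG$. Assume, for a contradiction, that $z\notin Y$. Then there is an open normal subgroup $N$ of $\hG$ with
\[
z\notin YN\quad\text{and}\quad b\notin N.
\]

Let $\psi\colon\hG\to Q:=\hG/N$ be the quotient map. Let $X$ be the finite set of right cosets of $\langle a\rangle N$ in $\hG$, and let $o\in X$ be the trivial coset, so that $oa=o$. Put
\[
E_v:=oP\,G_{\link(v)}\ \text{ for } v\notin L,\qquad E_v:=\emptyset\ \text{ for } v\in L.
\]
Lemma \ref{lem:action} gives an action of $G$ on the finite set $X\times Q$. It extends to a continuous action of $\hG$, which on the first coordinate is the natural action on $X$. We compute the effect of $a$ and $b$ using Remark \ref{rem:read}.

The points of $oP$ lie in $E_v$ for every $v\notin L$, and in no $E_v$ with $v\in L$. So when $a$ is read starting from $o$, exactly the letters outside $L^{\pm1}$ are erased:
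\begin{equation}\label{eq:a}
(o,1)a=\bigl(oa,\psi(\rho_L(a))\bigr)=(o,1).
\end{equation}
On the other hand, no point of $ozP$ lies in any $E_v$. Indeed, if $ozq\in E_v$ with $q\in P$, then $v\notin L$ and $zq\in\langle a\rangle N P\,G_{\link(v)}$, which gives $z\in YN$. So when $b$ is read starting from $oz$, nothing is erased:
\begin{equation}\label{eq:b}
(oz,r)b=\bigl(ozb,\;r\psi(b)\bigr)\quad\text{for all } r\in Q.
\end{equation}

By \eqref{eq:a}, the element $b=z^{-1}az$ fixes the point $(o,1)z$, which has the form $(oz,r)$. Now \eqref{eq:b} yields $\psi(b)=1$, contrary to $b\notin N$.
\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:conj}]
We use induction on $|B|$, for all $g$ and $z$ at once. Write $h:=z^{-1}gz\in G$ and $C:=C_{G_B}(g)$, and let
\[
L:=\{v\in V\mid B\subseteq\link(v)\}.
\]
Then $L\cap B=\emptyset$, and every element of $G_L$ commutes with every element of $\cl{G_B}$. If $g\in G_L$, then $C=G_B$ and there is nothing to prove. This covers the case $B=\emptyset$, in which $L=V$. So assume that $g\notin G_L$.

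\medskip
\noindent\emph{Step 1: choice of $a$.} Set $g_B:=\rho_B(g)$ and $g_L:=\rho_L(g)$, and define
\[
a:=\begin{cases} g_B &\text{if } g=g_Bg_L,\\ g\,(g_Bg_L)^{-1}&\text{otherwise.}\end{cases}
\]
We claim that
\begin{equation}\label{eq:props}
a\ne1,\qquad \rho_L(a)=1,\qquad \rho_B(a)\in C,\qquad z^{-1}az\in G.
\end{equation}
In the first case $a\neq1$ because $g\notin G_L$, and in the second case $a\ne1$ by definition. Since $L\cap B=\emptyset$, we have $\rho_L(g_B)=\rho_B(g_L)=1$, so $\rho_L(a)=1$ in both cases. In the first case $\rho_B(a)=g_B$ commutes with $g_Bg_L=g$, and in the second case $\rho_B(a)=1$. Finally, $\rho_B(z)=z$ and $z$ commutes with $g_L$, so
\[
z^{-1}gz=h,\qquad z^{-1}g_Bz=\rho_B(h),\qquad z^{-1}g_Lz=g_L .
\]
All three of these elements lie in $G$, hence so does $z^{-1}az$.

\medskip
\noindent\emph{Step 2: shrinking $B$.} By \eqref{eq:props} and Proposition \ref{prop:key}, there is $v\in V\setminus L$ such that $z\in\cl{\langle a\rangle}\,G\,\cl{G_{\link(v)}}\,G$. As $v\notin L$, the set $B':=B\cap\link(v)$ is a proper subset of $B$. Apply $\rho_B$, which fixes $z$. By \eqref{eq:rho} and the inclusion $\rho_B(a)\in C$, we obtain
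\[
z=c\,p\,y\,q^{-1}\qquad\text{with}\quad c\in\cl C,\quad p,q\in G_B,\quad y\in\cl{G_{B'}}.
\]
Since $c$ commutes with $g$, we have $y^{-1}(p^{-1}gp)\,y=q^{-1}hq\in G$. The induction hypothesis, applied to $B'$, $p^{-1}gp$ and $y$, gives
\[
y\in\cl{C_{G_{B'}}(p^{-1}gp)}\;G_{B'}\subseteq p^{-1}\,\cl C\,p\;G_B=p^{-1}\,\cl C\,G_B .
\]
Therefore $z=cpyq^{-1}\in\cl C\,G_B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $H\le G$ have finite index, and suppose that $g,h\in H$ are conjugate in every finite quotient of $H$. For each open normal subgroup $N$ of $\hG$, the closed set $\{z\in\cl H\mid z^{-1}gz\in hN\}$ is non-empty, because $HN/N$ is such a quotient. These sets have the finite intersection property, so by compactness there is $z\in\cl H$ with $z^{-1}gz=h$.

By Theorem \ref{thm:conj} with $B=V$, we have $z\in\cl{C_G(g)}\,x$ for some $x\in G$. It follows that $x^{-1}gx=h$, and that the open neighbourhood $\cl H$ of $z$ contains an element $k$ of $C_G(g)\,x$. Then $k\in\cl H\cap G=H$ and $k^{-1}gk=h$. Thus $g$ and $h$ are conjugate in $H$.
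\end{proof}

\section{Applications to separability properties}\label{sec:appl}

\begin{proof}[Proof of Corollary \ref{cor:rel}]
The set $\{z^{-1}gz\mid z\in\cl{G_B}\}$ is compact, so its intersection with $G$ is separable in $G$. Let $h=z^{-1}gz$ belong to this intersection. By Theorem \ref{thm:conj}, $z=cx$ with $c\in\cl{C_{G_B}(g)}$ and $x\in G_B$. Hence $h=x^{-1}gx$, which proves the first claim. If $h=g$, then $x\in C_{G_B}(g)$, so $z\in\cl{C_{G_B}(g)}$. This proves $C_{\cl{G_B}}(g)\subseteq\cl{C_{G_B}(g)}$, and the opposite inclusion is clear.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:l}]
Repeat the argument of Sections \ref{sec:raag}--\ref{sec:proof} with the pro-$\ell$ completion in place of $\hG$. Three points need to be checked.

First, $G$ embeds in this completion. Indeed, right angled Artin groups are residually torsion-free nilpotent \cite{DK}, and finitely generated torsion-free nilpotent groups are residually finite $\ell$-groups \cite{Gru}. This replaces Lemma \ref{lem:rf}.

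Second, in the proof of Proposition \ref{prop:key}, $Q$ is now a finite $\ell$-group and $G$ acts on $X$ through $Q$. So the action on $X\times Q$ factors through the finite $\ell$-group $Q^X\rtimes Q$, and it extends to the pro-$\ell$ completion.

Third, a subnormal subgroup $H$ of $\ell$-power index is open in the pro-$\ell$ topology \cite[Appendix]{Toinet}. Hence $\cl H$ is open and $\cl H\cap G=H$, and the quotients $HN/N$ used in the proof of Theorem \ref{thm:main} are finite $\ell$-groups.
\end{proof}

\end{document}
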